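# The orthogonal group acts on $n$-categories with adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the symmetries of the theory of $(\infty,n)$-categories with adjoints with the natural symmetries of a fully dualizable object, and prove that their homotopy groups agree in degrees at least $n$. Using the framed cobordism hypothesis, we show that the second group is a retract of the first. Hence $O(n)$ and $PL(n)$ act on the $\infty$-category of all $(\infty,n)$-categories with adjoints, for every $n$. The $O(n)$-action was predicted by Lurie.

## 1 Introduction

The coherence theorems of Riehl and Verity [27] and Araújo [1, 2] show that the data of a single adjunction are essentially unique. When adjoints exist in every dimension, different adjunctions interact. Passing to an adjoint rotates a string diagram, and Lurie predicted that these rotations assemble into an action of $O(n)$ on the collection of all $n$-categories with adjoints [22, Remark 4.4.10]. We construct this action, for every $n$, from the framed cobordism hypothesis.

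Throughout, $n$-category means $(\infty,n)$-category. Let $\mathcal A_n$ be the $\infty$-category of small $n$-categories **with adjoints**, meaning that every $k$-morphism with $0<k<n$ has both adjoints. Let $\mathcal R_n$ be the $\infty$-category of **rigid** $n$-categories, meaning symmetric monoidal $n$-categories with adjoints whose objects have duals. Write $F_n\in\mathcal R_n$ for the free one on an object $x$.

Let $G_n$ be the automorphism group of the functor sending $C\in\mathcal R_n$ to its space of objects, so that $G_n\simeq\operatorname{Aut}^\otimes(F_n)$. Let $\Gamma_n\subset\operatorname{Aut}(\mathcal A_n)$ consist of the components of the identity and of $D\mapsto D^{op}$. A superscript $0$ denotes an identity component. There are homomorphisms
$$i:G_{n-1}^0\to G_n^0,\qquad h:\Gamma_{n-1}^0\to\Gamma_n^0.$$
The first comes from discarding noninvertible $n$-morphisms. The second lets an autoequivalence act on all hom-categories.

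The **cobordism hypothesis** in dimension $n$ says that the framed bordism category $\mathrm{Bord}^{fr}_n$ is the free rigid $n$-category on the positively framed point [22, Theorem 2.4.6].

**Theorem 1.1 (Main Theorem).** *For every $n\ge1$ there is a canonical homomorphism $\rho_n:\Gamma_n\to G_n$ with the following properties.*

*(a) It is an isomorphism on $\pi_k$ for $k\ge n$ and injective on $\pi_{n-1}$.*

*(b) Assume the cobordism hypothesis in dimensions $\le n$. Then there is a homomorphism $s_n:G_n\to\Gamma_n$ with $\rho_ns_n\simeq\mathrm{id}$. For $n\geq 2$ it satisfies $s_ni\simeq hs_{n-1}$.*

Changing framings gives a homomorphism $O(n)\to\operatorname{Aut}^\otimes(\mathrm{Bord}_n^{fr})$, which extends to $PL(n)$ by smoothing theory [22, Remark 2.4.30].

**Corollary 1.2.** *Assume the cobordism hypothesis. Then $O(n)$ and $PL(n)$ act on $\mathcal A_n$, and:*

1. *A reflection acts by $D\mapsto D^{op}$, and $SO(n-1)$ acts through the hom-categories.*
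2. *Every rigid $n$-category is naturally a fixed point. The resulting action on its space of objects is the one given by the cobordism hypothesis.*
3. *For every $k\ge1$, the group $\pi_k\operatorname{Aut}^\otimes(\mathrm{Bord}^{fr}_n)$ is a direct summand of $\pi_k\operatorname{Aut}(\mathcal A_n)$. It is the whole group when $k\ge n-1$.*

The proof runs as follows. The iterated presheaf category of $D\in\mathcal A_n$ is $n$-dualizable, so $G_n$ can rotate it. This only rotates a completion of $D$. Completion does not change the spaces of $n$-morphisms, so the difference is confined to low degrees, and (a) follows. An induction on $n$ then reduces (b) to one obstruction: a certain $(n-2)$-sphere of rotations of a $1$-morphism must exist in $D$ itself. We build this sphere from iterated units and identify it by computing an Euler characteristic.

**Remark 1.3.** The proof of the cobordism hypothesis in [22] is a detailed sketch; see also the preprint [14]. We use it only through Lemma 6.3 and to obtain the maps from $O(n)$ and $PL(n)$. Sections 2–5 are independent of it.

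### 1.1 Natural automorphisms of rigid categories

The map $\rho_n$ comes from a result of separate interest, Theorem 3.1. The space of objects of a rigid $n$-category has the large group $G_n$ of natural automorphisms, but the underlying $n$-category has a contractible group of them. A symmetry of $\mathcal A_n$ in $\Gamma_n$ therefore fixes all rigid categories in exactly one natural way, and so acts on their objects.

### 1.2 Relation to other work

Barwick and Schommer-Pries [4] proved that the theory of all $n$-categories has automorphism group $(\mathbb Z/2)^n$. The authors of [11] conjecture that the answer in the presence of adjoints is $PL(n)$, and use the conjectural action to define dagger categories with unitary duals. An $O(2)$-action on bicategories with adjoints is constructed in [12]. We know of no earlier construction for general $n$, even assuming the cobordism hypothesis.

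Araújo's thesis [3] applies coherence for adjunctions to $3$-dualizable objects. Proposition 4.3 is an expected generalization of dualizability results for rigid tensor categories [10, 7], and we prove it only as a tool. See [28] for related results on $E_n$-algebras. We rely on the lax arrow categories of Johnson-Freyd and Scheimbauer [19] and on Stefanich's presentable $n$-categories [30]. The categories $Q_K$ of Section 3 are instances of Masuda's extensions [24, Theorem C], which are an algebraic form of Lurie's bordism categories with singularities.

### 1.3 Future work

We do not prove the whole conjecture of [11]. The kernel of $\rho_n$ has no homotopy above degree $n-2$, but we do not show that it is contractible for $n\geq3$. We do not exclude further components of $\operatorname{Aut}(\mathcal A_n)$. Nor do we prove or use the expected equivalence $PL(n)\simeq G_n$ for $n\ne4$.

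## 2 Definitions and basic results

### 2.1 Higher categories

Our $n$-categories are univalent. Groups, limits, fibres, quotients and fixed points are understood homotopically. We write $D(a,b)$ for a hom-category and $\iota_kD$ for the underlying $k$-category. The categories $D^{op}$, $D^{odd}$ and $D^{even}$ are obtained by reversing the cells of dimension one, of odd dimension and of even dimension. A symmetric monoidal category $A$ has unit $\mathbb 1$ and delooping $\mathfrak BA$.

The cartesian internal hom $\operatorname{Fun}$ makes $\mathrm{Cat}_n$ an $(n+1)$-category. For $X,Y:D\to E$ there is an end formula (see [16]):
$$\operatorname{Fun}(D,E)(X,Y)\simeq\lim_{[p]\in\Delta}\ \lim_{d_0,\dots,d_p\in\iota_0D}\operatorname{Fun}\Big(\prod_{j=1}^pD(d_{j-1},d_j),\,E(Xd_0,Yd_p)\Big).\tag{1}$$

The **graph** $\operatorname{gr}X$ of an $n$-category consists of $\iota_0X$ and the spaces $\iota_0X(a,b)$. A functor of $n$-categories is **fully faithful in top dimension** if it is an equivalence on the space of $n$-morphisms with any given boundary.

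**Lemma 2.1.** *Let $n\geq1$, let $Y\to Y'$ be fully faithful in top dimension, and let $X$ be an $n$-category. Then*
$$\operatorname{Map}(X,Y)\to\operatorname{Map}(X,Y')\times_{\operatorname{Map}(\iota_0X,\iota_0Y')}\operatorname{Map}(\iota_0X,\iota_0Y)$$
*is $(n-3)$-truncated. For $n\ge2$, the analogous map with $\operatorname{gr}$ in place of $\iota_0$ is $(n-4)$-truncated.*

*Proof.* Paths between $k$-morphisms are invertible $(k+1)$-morphisms. By descending induction, $Y\to Y'$ is therefore $(n-k-2)$-truncated on spaces of $k$-morphisms with given boundary, for $k\le n$. For $k\geq n$ it is an equivalence on these spaces.

By the small object argument, $X$ is obtained from $\iota_0X$ by attaching cells of dimension $k\ge1$. Likewise it is obtained from the free $n$-category on $\operatorname{gr}X$ by attaching cells of dimension $k\ge2$. Truncated maps are closed under pullback, composition and limits, which gives both claims. ∎

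### 2.2 Adjunctions

**Definition 2.2.** A morphism $f$ is **$m$-times right adjunctible** if it has a right adjoint whose unit and counit are $(m-1)$-times right adjunctible. The left version is analogous. It is **$m$-adjunctible** if it lies in an infinite chain $\cdots\dashv f^L\dashv f\dashv f^R\dashv\cdots$ whose units and counits are $(m-1)$-adjunctible. For $m=0$ there is no condition.

These properties are stable under composition, whiskering and functors. By uniqueness of adjunction data [27], they can be checked termwise in a limit of higher categories. The following Lemma is well known.

**Lemma 2.3.** *(a) If the unit $u$ and counit $c$ of $f\dashv g$ have right adjoints, then $g\dashv f$ with unit $c^R$ and counit $u^R$.*

*(b) Let $m\ge2$. If $f$ has an adjoint on one side with $(m-1)$-adjunctible unit and counit, then $f$ is $m$-adjunctible.*

*(c) An $(m+1)$-times right adjunctible morphism is $m$-adjunctible.*

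*Proof.* For (a), take right adjoints in the snake relations. The resulting chain alternating between $f$ and $g$ proves (b), and also (c) for $m=1$. Induction using (b) gives the rest of (c). ∎

An object of a symmetric monoidal higher category $M$ is **$n$-dualizable** if it has a dual with $(n-1)$-adjunctible evaluation and coevaluation. These are the objects of the largest rigid subcategory of $\iota_nM$, and their space is $\operatorname{Map}^\otimes(F_n,M)$.

Similarly, every $n$-category has a largest subcategory with adjoints. Thus $\mathcal A_n$ is closed under colimits, as well as limits, in $\mathrm{Cat}_n$. The forgetful functor $U=U_n:\mathcal R_n\to\mathcal A_n$ has a left adjoint $L$, and $F=F_n=L(*)$. Finite products in $\mathcal R_n$ are also coproducts. We take $\mathcal A_0$ to be spaces and $\mathcal R_0$ to be $E_\infty$-spaces.

By Yoneda, $G_n=\operatorname{Aut}(\iota_0U)$ is a union of components of $\iota_0F$, and $\Omega G_n=\operatorname{Aut}_F(x)$.

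### 2.3 Lax arrows

Using the Gray product, define $\operatorname{Ar}_pM$ by $\operatorname{Map}(K,\operatorname{Ar}_pM)=\operatorname{Map}(K\otimes[p],M)$, and put $\operatorname{Ar}=\operatorname{Ar}_1$. These functors preserve limits, and hence symmetric monoidal structures. We need four facts. For the first two see [19, 9, 21].

**(L1)** $\operatorname{Ar}_\bullet M$ is a Segal object with $\operatorname{Ar}_0M=M$, whose composition is pasting of squares. Its spaces of objects form the nerve of $\iota_1M$. The fibres of $\operatorname{Ar}M\to M\times M$ are the categories $M(a,b)$, with their usual composition.

**(L2)** For $f:a\to b$ and $f':a'\to b'$ there is a natural equivalence
$$(\operatorname{Ar}M)(f,f')\simeq M(b,b')\times_{M(a,b')}\operatorname{Ar}\big(M(a,b')\big)\times_{M(a,b')}M(a,a').$$
The objects on the right are triples $(v,\ vf\Rightarrow f'u,\ u)$.

**(L3)** If all $k$-morphisms of $M$ have adjoints for $1\le k\le m$, the same holds in $\operatorname{Ar}M$ for $1\le k\le m-1$ ([24, §6.1], [17]).

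**(L4)** If $M$ is symmetric monoidal, an object $f:a\to b$ of $\operatorname{Ar}M$ is $n$-dualizable exactly when $a,b$ are $n$-dualizable and $f$ is $n$-times left adjunctible [19, Theorem 7.6].

### 2.4 Enriched presheaves

Let $\kappa$ be the inaccessible cardinal defining smallness, and work in the next universe. Let $\mathrm{Pr}_\kappa$ consist of the $\kappa$-compactly generated categories and the functors preserving colimits and $\kappa$-compact objects. Following [30], put
$$V_0=\text{spaces},\qquad V_n=\operatorname{Mod}_{V_{n-1}}(\mathrm{Pr}_\kappa).$$
The $\kappa$-compact objects of $V_1$ form the usual $\mathrm{Pr}^L$ of the small universe. They are closed under small limits and colimits.

Put $P_0=\mathrm{id}$. For an $n$-category $D$, apply $P_{n-1}$ to its hom-categories, and let $P_nD\in V_n$ be the category of enriched presheaves on the result. Enriched category theory [13, 18, 5, 26] gives the following by induction.

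**(P1)** $P_n$ is a symmetric monoidal left adjoint on large $n$-categories. This makes $V_n$ a symmetric monoidal $(n+1)$-category. The unit of the adjunction is the Yoneda functor
$$y:D\to\widehat D:=V_n(\mathbb 1,P_nD).$$
On hom-categories it is the functor $y$ for $n-1$. It is therefore fully faithful in top dimension.

**(P2)** As an $n$-category, $P_nD=\operatorname{Fun}(D^{op},V_{n-1})$. It is dual to $P_n(D^{op})$, with coevaluation the presheaf $P_{n-1}D(-,-)$. Morphisms $P_nD\to P_nE$ form the full subcategory of $\kappa$-compact **kernels** in $\operatorname{Fun}(D\times E^{op},V_{n-1})$, and they compose by coends. For small $D$ and $E$, a kernel with $\kappa$-compact values is $\kappa$-compact.

The functor $y$ need not be a monomorphism, because $\widehat D$ can have more invertible morphisms than $D$. This is why Section 6 is needed.

## 3 Natural automorphisms of rigid categories

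**Theorem 3.1.** *For every $n\ge0$ the group $\operatorname{Aut}(U_n)$ is contractible.*

The proof is by induction and uses a classification of natural operations on hom-categories.

### 3.1 Linear operations

Fix $n\geq1$, a category $B\in\mathcal R_n$ and objects $z_1,\dots,z_p,w$ of $B$, with $p\geq0$. Put $z=z_1\otimes\dots\otimes z_p$. An **operation** is a functor
$$\omega_C:\prod_jC(\mathbb 1,z_j)\to C(\mathbb 1,w)$$
natural in $C\in(\mathcal R_n)_{B/}$. A morphism $\varphi:z\to w$ gives the operation $\varphi_*(f_1,\dots,f_p)=\varphi\circ(f_1\otimes\dots\otimes f_p)$.

Evaluating $\omega$ at $B\to *\to\mathfrak BA$ gives a functor $A^p\to A$ natural in $A\in\mathcal R_{n-1}$, which we call its **shadow**. We call $\omega$ **linear** if its shadow is equivalent to the tensor product.

**Lemma 3.2.** *Suppose $\operatorname{Aut}(U_{n-1})$ is contractible. Then $\varphi\mapsto\varphi_*$ is an equivalence from $\iota_0B(z,w)$ to the space of linear operations.*

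*Proof.* We first construct test objects. For $K=(K_1,\dots,K_p)\in\mathcal A_{n-1}^p$, let $A_K=\prod_jL(K_j)\in\mathcal R_{n-1}$. Let $t:A_K\to B$ be the symmetric monoidal functor which is constant with value $z_j$ on $K_j$. Define
$$Q_K=\iota_n\big(*\times_{\mathfrak BB}\operatorname{Ar}(\mathfrak BB)\times_{\mathfrak BB}\mathfrak BA_K\big).$$
By (L1), the fibre of $Q_K\to\mathfrak BA_K$ is $B$, and $B\to Q_K$ is essentially surjective. With (L3), this shows that $Q_K$ is rigid. By (L2),
$$Q_K(\mathbb 1,b)\simeq\iota_{n-1}\big(A_K\times_B\operatorname{Ar}(B)\times_B\{b\}\big),\tag{2}$$
with objects the pairs $(a,\ t(a)\to b)$. In particular, $k\mapsto(k,\mathrm{id})$ defines $\xi_j:K_j\to Q_K(\mathbb 1,z_j)$.

Next we show that these objects detect operations. Given $C$ under $B$, take $K_j=C(\mathbb 1,z_j)$. By (L2), $\{\mathbb 1\}\times_C\operatorname{Ar}(C)$ is the endomorphism category of the unit of $\operatorname{Ar}(\mathfrak BC)\times_{\mathfrak BC}*$. Hence
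$$C_{\mathbb 1/}:=\iota_{n-1}\big(\{\mathbb 1\}\times_C\operatorname{Ar}(C)\big)$$
is rigid by (L3). Its fibre over $z_j$ is $K_j$. The inclusions of these fibres extend to a symmetric monoidal functor $A_K\to C_{\mathbb 1/}$ over $C$. This deloops to $\mathfrak BA_K\to\operatorname{Ar}(\mathfrak BC)\times_{\mathfrak BC}*$. Composition in $\operatorname{Ar}_\bullet(\mathfrak BC)$ now gives
$$q:Q_K\to *\times_{\mathfrak BC}\operatorname{Ar}_2(\mathfrak BC)\times_{\mathfrak BC}*\to *\times_{\mathfrak BC}\operatorname{Ar}(\mathfrak BC)\times_{\mathfrak BC}*=C.$$
This is a symmetric monoidal functor under $B$, natural in $C$. The composite $q\xi_j$ is pasting with an identity square, so it is the identity.

Naturality of $\omega$ gives $\omega_C\simeq q\circ\omega_{Q_K}\circ\xi$. Let $\mathcal W$ be the space of maps $\prod_jK_j\to Q_K(\mathbb 1,w)$ natural in $K$. We have shown that the map
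$$\Phi:\omega\mapsto\omega_{Q_K}\circ\xi$$
from operations to $\mathcal W$ has a left inverse.

Finally, project $\mathcal W$ to the space $\mathcal W_0$ of natural maps $\prod_jK_j\to A_K$. By adjunction $\mathcal W_0\simeq\operatorname{Nat}(U_{n-1}^p,U_{n-1})$. Naturality along $Q_K\to\mathfrak BA_K$ shows that $\Phi(\omega)$ projects to the shadow of $\omega$.

A natural map into the factor $L(K_j)$ is determined by setting the other variables equal to $*$. Therefore $\mathcal W_0\simeq\operatorname{End}(U_{n-1})^p$, with the tensor product corresponding to $(\mathrm{id},\dots,\mathrm{id})$. This component is contractible by hypothesis.

The part $\mathcal W'$ of $\mathcal W$ above this component is thus the space of natural lifts of the inclusion $\prod_jK_j\to A_K$. The functor $t$ is constant with value $z$ on $\prod_jK_j$. By (2), a lift is a natural map $\prod_jK_j\to B(z,w)$, so evaluation at $K=*$ gives $\mathcal W'\simeq\iota_0B(z,w)$. Under this equivalence $\Phi(\varphi_*)=\varphi$. So $\Phi$, restricted to linear operations, is injective on all homotopy groups and has the section $\varphi\mapsto\varphi_*$. Both maps are equivalences. ∎

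*Proof of Theorem 3.1.* For $n=0$, $\operatorname{End}(U_0)$ is the groupoid of finite sets under product, whose group of units is contractible.

Let $n\ge1$ and $\alpha\in\operatorname{Aut}(U_n)$. We show that the space of paths from $\mathrm{id}$ to $\alpha$ is contractible. Let $O^p$ be the space of functors
$$C(x_0,x_1)\times\dots\times C(x_{p-1},x_p)\to C(x_0,\alpha x_p)$$
natural in $C$ and its objects $x_0,\dots,x_p$. By (1), our path space is the part of $\operatorname{Tot}O^\bullet$ whose component in $O^0=\iota_0F(x,\alpha x)$ is invertible.

By duality, $O^p$ is a space of operations for $B=F^{p+1}$ and $z_j=x_{j-1}^\vee\otimes x_j$. Lemma 3.2 identifies the linear ones with $\iota_0F(x,x)^p\times\iota_0F(x,\alpha x)$. Here $(e_0,\dots,e_{p-1},m)$ acts by
$$(f_1,\dots,f_p)\mapsto m\,f_p\,e_{p-1}\cdots e_1f_1\,e_0.$$

The operation $\alpha:C(x_0,x_1)\to C(\alpha x_0,\alpha x_1)$ is also linear, because its shadow is an automorphism of $U_{n-1}$. So $\alpha(f)\simeq\mu f\lambda$ for some $\lambda:\alpha x\to x$ and $\mu:x\to\alpha x$ in $F$. Preservation of identities gives $\mu\lambda\simeq\mathrm{id}$. Preservation of composition gives an equivalence of binary operations $\mu f_2f_1\lambda\simeq\mu f_2\lambda\mu f_1\lambda$. By the Lemma, $\lambda\mu\simeq\mathrm{id}$.

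Put $H=\operatorname{Aut}_F(x)$ and write $m=\mu e_p$. The subspaces $H^{p+1}\subset O^p$ form a cosimplicial space whose totalization is our path space. Up to homotopy, the cofaces insert an identity entry and the codegeneracies multiply adjacent entries.

A point of the totalization satisfies $(1,e_0)\simeq(e_0,1)$, so we may replace $H$ by $H^0$. All terms are now connected and simple. For $\pi=\pi_kH$, the cosimplicial group $[p]\mapsto\pi^{p+1}$ has normalized complex
$$\pi\xrightarrow{\ \cong\ }\{(a,-a)\}\to0\to\cdots.$$
This is acyclic. Obstruction theory along the Postnikov tower [6] shows that the totalization is nonempty and contractible. ∎

### 3.2 The comparison map

For $C$ rigid, the presheaf $C(a\otimes-,\mathbb 1)$ is represented by $a^\vee$. This gives an equivalence $C^{op}\simeq C$, which is natural because monoidal functors preserve duals. So $\Gamma_n$ preserves the component of $U$ in the space of functors $\mathcal R_n\to\mathcal A_n$. By Theorem 3.1, $U$ is a $\Gamma_n$-fixed point in a unique way. The functor $\iota_0=\operatorname{Map}(*,-)$ is canonically invariant under $\operatorname{Aut}(\mathcal A_n)$.

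**Definition 3.3.** The homomorphism $\rho_n:\Gamma_n\to G_n$ is the resulting action on $\iota_0U$.

It sends $op$ to $a\mapsto a^\vee$. This is nontrivial on the discrete rigid category $\mathbb Z$, so $\rho_n$ is injective on $\pi_0$.

The group $\Gamma_{n-1}^0$ acts on categories enriched in $\mathcal A_{n-1}$, and this action commutes with $op$. Being connected, it preserves the full subcategory $\mathcal A_n$. This defines $h$ and extends it to $\mathbb Z/2\times\Gamma^0_{n-1}\to\Gamma_n$.

**Proposition 3.4.** *For $n\ge2$ we have $\rho_nh\simeq i\rho_{n-1}$ as homomorphisms.*

*Proof.* The group $G_n^0$ acts on the category $(\mathcal R_n)_{F/}$ of pairs $(C,a)$. Consider the functor
$$\Psi:(\mathcal R_n)_{F/}\to\mathcal A_{n-1},\qquad\Psi(C,a)=C(\mathbb 1,a).$$
Its component $Z$ in the space of functors has an action of $G_n^0\times\Gamma_{n-1}^0$. Every automorphism of $\Psi$ is linear by Theorem 3.1, so Lemma 3.2 gives $\Omega G_n\simeq\operatorname{Aut}(\Psi)$. Thus $Z$ is a $G_n^0$-torsor. It follows that, up to homotopy, there is just one homomorphism $\Gamma^0_{n-1}\to G_n^0$ for which $\Psi$ can be made equivariant.

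The functor $\Psi$ is equivariant for $\rho_nh$, because $U_n$ is a fixed point and $h$ acts on hom-categories. It is also equivariant for $i\rho_{n-1}$, because $U_{n-1}$ is a fixed point and $\Psi(C,a)$ is the fibre over $a$ of the morphism $C_{\mathbb 1/}\to\iota_{n-1}C$ of $\mathcal R_{n-1}$. ∎

## 4 Presheaves on an $n$-category with adjoints

**Lemma 4.1.** *Let $D\in\mathcal A_n$ and $1\le k\le n-1$. A $k$-morphism of $\operatorname{Fun}(D,E)$ has a right adjoint if its value at each object of $D$ does. The same holds for left adjoints.*

*Proof.* We treat right adjoints. For $k\ge2$, regard the morphism as a $(k-1)$-morphism of the limit (1). Each term is a functor category with source in $\mathcal A_{n-1}$, and the values of our morphism there are whiskerings of its original values. Induction therefore reduces us to a $1$-morphism $\alpha:X\to Y$.

For $g:d\to d'$, the mate $X(g)\alpha_d^R\to\alpha_{d'}^RY(g)$ is invertible. Indeed, it is obtained from the naturality equivalence for $g^L$ by taking right adjoints. For any functor $Z$, formula (1) writes
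$$\alpha\circ-:\iota_1\operatorname{Fun}(D,E)(Z,X)\to\iota_1\operatorname{Fun}(D,E)(Z,Y)$$
as a limit of functors with right adjoints. The Beck–Chevalley maps are pointwise whiskerings of the mates just considered.

By [23, Corollary 4.7.4.18], $\alpha\circ-$ has a right adjoint, given on values by $\alpha_d^R\circ-$. It commutes with precomposition in $Z$, as one checks on values. The Yoneda lemma in the homotopy $2$-category gives a right adjoint to $\alpha$. ∎

**Proposition 4.2.** *For $f:D\to E$ in $\mathcal A_n$, the morphism $P_nf$ is $n$-times right adjunctible.*

*Proof.* There is nothing to prove for $n=0$. For $n\ge1$, restriction along $f$ is a right adjoint in $V_n$. As maps of kernels, the unit and counit have values obtained by applying $P_{n-1}$ to
$$D(d,d')\to E(fd,fd')\qquad\text{and}\qquad\int^{d}E(e,fd)\times E(fd,e')\to E(e,e').$$
These are morphisms of $\mathcal A_{n-1}$, since the coend is a colimit of products of hom-categories. Now apply induction and Lemma 4.1. ∎

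**Proposition 4.3.** *Let $n\ge1$ and $D\in\mathcal A_n$, and let $X:D^{op}\to\mathrm{Cat}_{n-1}$ take values in $\mathcal A_{n-1}$. Then the morphism $[X]:\mathbb 1\to P_nD$ with kernel $P_{n-1}X$ is $(n-1)$-adjunctible. In particular, $P_nD$ is $n$-dualizable.*

*Proof.* The last claim follows from the first, since the coevaluation has the form $[X]$ and the evaluation is its transpose. The case $n=1$ is vacuous. Let $n\ge2$ and write $P=P_{n-1}$.

*A left adjoint.* Let $X'(d)\subset\operatorname{Fun}(X(d),\mathrm{Cat}_{n-2})$ be the full subcategory of corepresentable functors, so that $X'(d)\simeq X(d)^{op}$. Each $X(g)$ has a left adjoint, so restriction along it preserves corepresentables. Hence $X'$ is a functor on $D$. Evaluation defines
$$k:K=\int^dX'(d)\times X(d)\to\mathrm{Cat}_{n-2}.$$
Here $K\in\mathcal A_{n-1}$, and $k$ takes values in $\mathcal A_{n-2}$.

Let $c:PK=PX'\otimes_DPX\to\mathbb 1$ be the transpose of $[k]$. It restricts to the duality pairing on each $PX'(d)\otimes PX(d)$. It is therefore the counit of an adjunction $(PX'\otimes_D-)\dashv[X]$. The unit has values
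$$PD(d,d')\to PX(d)\otimes PX'(d').$$
Each is the composite of a coevaluation with $P$ of the action $D(d,d')\times X(d')\to X(d)$, suitably tensored with identities.

*The case $n\ge3$.* By induction, $c$ and these coevaluations are $(n-2)$-adjunctible. So is $P$ of the action, by Proposition 4.2 and Lemma 2.3(c). By Lemma 4.1 the unit is $(n-2)$-adjunctible. Lemma 2.3(b) finishes this case.

*The case $n=2$.* We show that $[X]$ has a right adjoint. The bar resolution writes $PX$ as a small colimit of presheaves $X_j=y(d_j)\otimes P(K_j)$, with $K_j$ small categories. The transition maps are pointwise $P$ of functors, so they have right adjoints by Lemma 4.1. Each $\operatorname{Hom}(X_j,-):P_2D\to V_1$ preserves colimits and $\kappa$-compact objects.

For $\kappa$-compact $Y$, the limit
$$\operatorname{Hom}(PX,Y)=\lim_j\operatorname{Hom}(X_j,Y)$$
lies in $\mathrm{Pr}^L$. Its transition functors have left adjoints which commute with the maps induced by $Y\to Y'$. So it is, naturally in $Y$, the colimit along those left adjoints, and it preserves small colimits in $Y$ [23, 4.7.4.18–19]. Since $PX$ is $\kappa$-compact, $\operatorname{Hom}(PX,-)$ also preserves $\kappa$-filtered colimits, and hence all colimits.

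The functor $\operatorname{Hom}(PX,-)$ commutes with tensoring by dualizable objects. Presheaf categories are dualizable and generate $V_1$ under colimits. So this functor is $V_1$-linear, and it is a right adjoint to $[X]$ in $V_2$.

In particular, the evaluation and coevaluation of every $P_2D$ have both adjoints. If a morphism $g$ between two such objects has a right adjoint, so does its transpose, which is a composite of $g$ with these maps. Transposition exchanges left and right adjoints, so $g$ has a left adjoint. The converse holds in the same way. Hence $[X]$ has all iterated adjoints. ∎

## 5 Homotopy groups in high degrees

For $D\in\mathcal A_n$, let $TD$ be the fibre of $ULD\to UL(*)=UF$ over $x$. The unit of $L\dashv U$ gives $\eta:D\to TD$. For $C$ rigid, the counit gives $\varepsilon:TUC\to UC$, with $\varepsilon\eta\simeq\mathrm{id}$.

**Lemma 5.1.** *There is a natural functor $\tau:TD\to\widehat D$ with $\tau\eta\simeq y$. For $D=UC$ we have $\tau\simeq y\varepsilon$ as functors under $UC$, naturally in $C$.*

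*Proof.* For a symmetric monoidal $(n+1)$-category $M$, put $\operatorname{Ar}'_\bullet M=(\operatorname{Ar}_\bullet(M^{even}))^{odd}$. Its fibres are again the categories $M(a,b)$. Reversing even cells exchanges left and right adjoints in every dimension. By (L4), the Segal space $\operatorname{Map}^\otimes(F,\operatorname{Ar}'_\bullet M)$ is therefore the nerve of the subcategory $\mathcal N(M)\subset\iota_1M$ of $n$-dualizable objects and $n$-times right adjunctible morphisms.

Regard $Z\in\mathcal N(M)$ as a functor $F\to\operatorname{Ar}'_0M$, and define
$$E_M(Z)=\{\mathbb 1\}\times_{\operatorname{Ar}'_0M}\operatorname{Ar}'_1M\times_{\operatorname{Ar}'_0M}F.$$
This is a symmetric monoidal category over $F$ with fibre $M(\mathbb 1,Z)$ over $x$. It is the hom-object from $\mathbb 1$ to $Z$ of the Segal object $\operatorname{Ar}'_\bullet M$, so it is functorial in the pair $(M,Z)$. Note that $E_M(\mathbb 1)=M(\mathbb 1,\mathbb 1)\times F$.

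By Section 4, $P_n$ is a functor $\mathcal A_n\to\mathcal N(V_n)$. Consider
$$D\xrightarrow{y}\widehat D\to E_{V_n}(P_nD).$$
An object $d:*\to D$ goes to $(P_nd,x)$, which is $n$-dualizable by Proposition 4.2. Since $D$ has adjoints, this functor lands in the largest rigid subcategory. It therefore extends naturally to $LD\to E_{V_n}(P_nD)$ over $F$. Taking fibres defines $\tau$.

Now let $C$ be rigid, and put $M=\operatorname{Mod}_{P_nC}(V_n)\simeq\operatorname{Fun}((\mathfrak BC)^{op},V_n)$. Then $M(\mathbb 1,\mathbb 1)=\widehat C$. Multiplication is a morphism $m:P_nC\otimes\mathbb 1_M\to\mathbb 1_M$ in $M$. Its underlying morphism in $V_n$ is $P_n$ of $\otimes:C\times C\to C$. Since $\mathfrak BC\in\mathcal A_{n+1}$, Lemma 4.1 and Proposition 4.2 show that $m$ lies in $\mathcal N(M)$.

We obtain a symmetric monoidal functor, natural in $C$,
$$E_{V_n}(P_nC)\to E_M(P_nC\otimes\mathbb 1_M)\xrightarrow{m}E_M(\mathbb 1_M)\to\widehat C.$$
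By unitality it is the identity on the fibre $\widehat C$. Its composite with $LUC\to E_{V_n}(P_nC)$ is a symmetric monoidal extension of $y$. As $y$ is symmetric monoidal, this composite is $LUC\to C\to\widehat C$. Restricting to $TUC$ gives the last claim. ∎

Suppose we are given a natural transformation $X\to Y$ between functors valued in $n$-categories. Write $\operatorname{Nat}_0(X,Y)$ for the fibre of $\operatorname{Nat}(X,Y)\to\operatorname{Nat}(\iota_0X,\iota_0Y)$ over its effect on objects.

Since $\iota_0$ is corepresented by $*$ and $T(*)=*$, we have $\operatorname{Nat}_0(\mathrm{id},\mathrm{id})=\operatorname{End}(\mathrm{id}_{\mathcal A_n})$ and $\operatorname{Nat}_0(\mathrm{id},T)=\operatorname{Nat}(\mathrm{id},T)$. Under $\operatorname{Nat}(U,U)\simeq\operatorname{Nat}(\mathrm{id},UL)$, restriction to objects becomes evaluation at $*$. Taking fibres gives
$$N:=\operatorname{Nat}_0(U,U)\simeq\operatorname{Nat}_0(\mathrm{id},T).$$
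The inverse equivalence restricts along $U$ and composes with $\varepsilon$.

Consider the sequence
$$\operatorname{End}(\mathrm{id}_{\mathcal A_n})\xrightarrow{\ r\ }N\xrightarrow{\ b\ }\operatorname{Nat}_0\big(\mathrm{id},\widehat{(-)}\big)\xrightarrow{\ r'\ }\operatorname{Nat}_0(U,\widehat U),\tag{3}$$
where $r$ and $r'$ restrict along $U$, and $b$ composes with $\tau$. The map $r$ is a map of monoids. The group of units of $N$ is the fibre of $\operatorname{Aut}(U)\to G_n$, which is $\Omega G_n$ by Theorem 3.1. By Definition 3.3, $r$ induces $\Omega\rho_n$ on units, up to the direction of loops.

**Lemma 5.2.** *The composites $br$ and $r'b$ are $(n-3)$-truncated.*

*Proof.* By Lemma 5.1, both are given by composition with $y$. Spaces of natural transformations are limits of mapping spaces, so (P1) and Lemma 2.1 apply. ∎

*Proof of Theorem 1.1(a).* For $j\ge n-1$, both $br$ and $r'b$ are bijective on $\pi_j$. Hence so is $b$, and then so is $r$. For $n\ge2$, the map $br$ is injective on $\pi_{n-2}$, and therefore so is $r$. Passing to units gives the claims about $\pi_{j+1}\rho_n$. Injectivity of $\pi_0\rho_n$ was noted after Definition 3.3. ∎

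## 6 The action on $n$-categories with adjoints

From now on we assume the cobordism hypothesis. It remains to prove the following part of the Main Theorem.

**Theorem 6.1.** *The homomorphism $\rho_n$ has a section $s_n$, with $s_ni\simeq hs_{n-1}$ for $n\geq2$.*

We deduce this from two Lemmas, proved below.

**Lemma 6.2.** *Let $n\ge2$. Suppose $\sigma:S^{n-3}\to\Omega\Gamma_n$ factors through $\Omega h$, and let $e:D^{n-2}\to\Omega G_n$ extend $\Omega\rho_n\circ\sigma$. Then $e$ lifts to $\Omega\Gamma_n$, extending $\sigma$. Here $S^{-1}=\emptyset$.*

**Lemma 6.3.** *(a) The map $O(n)\to G_n$ is bijective on $\pi_0$ and surjective on $\pi_1$. The nontrivial component contains $a\mapsto a^\vee$.*

*(b) For $n\ge3$, the pair $(G_n^0,G_{n-1}^0)$ is $(n-2)$-connected, and $\pi_{n-1}(G_n^0,G_{n-1}^0)$ is cyclic.*

*Proof of Theorem 6.1.* Let $X$ be the fibre of $B\Gamma_n\to BG_n$. By Lemma 6.3(a), $\rho_n$ is bijective on $\pi_0$, so $X$ is connected. By Theorem 1.1(a), $X$ is $(n-1)$-truncated.

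For $n=1$, this makes $\rho_1$ an equivalence. For $n=2$, Lemma 6.2 shows that $\pi_1\rho_2$ is surjective, so $\rho_2$ is an equivalence too. The compatibility with $s_1$ is Proposition 3.4.

Let $n\ge3$. Map $H=\mathbb Z/2\times G_{n-1}^0$ to $\Gamma_n$ by $op$ and $hs_{n-1}$. The composite $H\to G_n$ is bijective on $\pi_0$. On identity components it is $i$, by Proposition 3.4. By Lemma 6.3(b), $BG_n$ is obtained from $BH$ by attaching cells of dimension at least $n$.

We extend the lift $BH\to B\Gamma_n$ over these cells. The obstructions on $n$-cells lie in the image of
$$\pi_n(BG_n,BH)\to\pi_n(BG_n,B\Gamma_n)=\pi_{n-1}X.$$
After looping twice, Lemma 6.2 says that this map is zero. There are no further obstructions, because $X$ is $(n-1)$-truncated. For the same reason the space of extensions is contractible. Looping the extension gives $s_n$. ∎

### 6.1 Invertible bordisms

We use the usual description of $\mathrm{Bord}_n^{fr}$ [22, 8]. Its $j$-morphisms are represented by compact $j$-manifolds $W$ with corners, with a trivialization of $TW\oplus\mathbb R^{n-j}$. We also need three classical facts:

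- A compact contractible $3$-manifold is a ball (Perelman; see [25]).
- A homotopy $4$-sphere bounds a contractible $5$-manifold [20].
- An $h$-cobordism of dimension at least $5$, relative to the boundary, is invertible up to diffeomorphism [29].

*Proof of Lemma 6.3.* Taking homotopy types sends bordisms to iterated cospans of spaces. So an invertible bordism is homotopy equivalent to its source and its target.

In particular, the number of points is an invariant of objects. It is multiplicative under composition of endomorphisms of $F_n$, so an automorphism sends $x$ to a single framed point. Such a point is $x$ or $x^\vee$, and we have seen that these differ. An invertible $1$-morphism from $x$ to $x$ is a framed interval. This proves (a), and the $1$-connectedness in (b).

Let $2\le j\le n-1$. A class in $\pi_j(G_n^0,G_{n-1}^0)$ is represented by a pair $(V,W)$. Here $V$ is an invertible $(j-1)$-morphism of $\mathrm{Bord}^{fr}_{n-1}$ parallel to the identity cube on $x$, and $W$ is an invertible $j$-morphism of $\mathrm{Bord}^{fr}_n$ from $V$ to that cube. Both manifolds are contractible.

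We may assume that the underlying bordism of $W$ is invertible up to diffeomorphism. For $j\le3$, both manifolds are balls. For $j\ge5$, use the third fact. For $j=4$, the manifold $V$ is a ball, so $W$ is $h$-cobordant to a ball relative to its boundary by the second fact. A framing extends over an invertible cobordism, uniquely up to homotopy, and the result is invertible as a framed bordism. Since $n\ge5$ in this case, we may replace $W$ by a ball.

The last basis vector of $\mathbb R^{n-j}$, expressed in the framing, gives a map
$$S^j\simeq W/\partial W\to S^{n-1}.$$
If it is null, the framing reduces to an $(n-1)$-framing relative to the boundary. Then $W$ is an invertible morphism of $\mathrm{Bord}_{n-1}^{fr}$, and our class is zero.

For $j<n-1$ this always happens. For $j=n-1$ it happens after adding a multiple of the generator of $\pi_{n-1}(SO(n),SO(n-1))$, which is a framed ball of degree $\pm1$. ∎

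### 6.2 Rotating a $1$-morphism

Let $J\in\mathcal A_n$ be freely generated by a $1$-morphism $f:x_0\to x_1$. For an $n$-category $Y$ under $J$, write $Y_f$ for the space $\iota_0Y(x_0,x_1)$, pointed at $f$.

**Lemma 6.4.** *For $n\ge3$, the group $\pi_{n-2}(TJ)_f$ is cyclic.*

*Proof.* In the proof of Lemma 3.2, take $B=F\times F$, $p=1$, $z=x_0^\vee\otimes x_1$ and $Q=Q_*$. The category $LJ$ is freely generated under $B$ by a morphism $\mathbb 1\to z$. The maps $\xi$ and $q$ therefore make $LJ$ a retract of $Q$ under $B$. Hence $(TJ)_f$ is a retract of the fibre over the identity of
$$\iota_0Q(\mathbb 1,z)\to\iota_0F(\mathbb 1,x^\vee\otimes x)=\iota_0F(x,x).$$

By (2), the base point lies in the union of components $Y$ consisting of pairs $(a,\ t(a)\simeq z)$ with $a\in G_{n-1}^0$. Since $B$ is a product, such an equivalence has two entries, one for each factor.

The group $\operatorname{Aut}_F(x)$ acts on $Y$ through the second entry, and the map $Y\to\iota_0F(x,x)$ is equivariant. Its fibre over the identity is therefore a union of components of $Y/\operatorname{Aut}_F(x)$. This quotient forgets the second entry. After applying the automorphism $x\mapsto x^\vee$ of $F$, it becomes the fibre of $i:G_{n-1}^0\to G_n^0$.

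Thus $\pi_{n-2}(TJ)_f$ is a retract of $\pi_{n-1}(G_n^0,G_{n-1}^0)$, which is cyclic by Lemma 6.3. ∎

**Lemma 6.5.** *For $n\ge3$, the map $\pi_{n-2}J_f\to\pi_{n-2}(TJ)_f$ is surjective.*

*Proof.* Put $u_1=f$, and let $u_{k+1}$ be the unit of $u_k\dashv u_k^R$. Write $\pi_j(u_k)$ for the homotopy groups, based at $u_k$, of the space of $k$-morphisms parallel to $u_k$.

Taking mates identifies automorphisms of $u_k$ with units for $u_k\dashv u_k^R$. It therefore gives $\pi_{j+1}(u_k)\cong\pi_j(u_{k+1})$ for $j\ge1$. By two applications of Lemma 2.3(a), $u_{n-1}^{RR}$ is another unit for $u_{n-2}\dashv u_{n-2}^R$. It defines an element
$$\zeta\in\pi_1(u_{n-2})\cong\pi_2(u_{n-3})\cong\dots\cong\pi_{n-2}J_f.$$

We will find a rigid $C$ under $J$ such that $\pi_{n-2}C_f\cong\mathbb Z$, generated by the image of $\zeta$. The functor $J\to UC$ factors through $TJ$. The cyclic group $\pi_{n-2}(TJ)_f$ then surjects onto $\mathbb Z$, and so is generated by $\zeta$.

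The $n$-category $\mathrm{Csp}$ of iterated cospans of finite spaces is rigid [15]. Assign to an $n$-morphism with apex $Z$ and source $W$ the integer $\chi(Z)-\chi(W)$. This is additive under disjoint union and under all compositions. It defines a symmetric monoidal functor $\mathrm{Csp}\to\mathfrak B^n\mathbb Z$, whose fibre $C$ is rigid.

Concretely, an $(n-1)$-morphism of $C$ is a cospan $W$ with an integer label $a$, and labels add under composition. An $n$-morphism $(W,a)\to(W',a')$ is a cospan $Z$ with $\chi(Z)-\chi(W)=a'-a$.

Send $f$ to a lift of the cospan $\emptyset\to *\leftarrow *$. The right adjoint of a cospan $M\to W\leftarrow M'$ is its reverse, with unit
$$M\to W\leftarrow W\cup_{M'}W.$$
So every $u_k$ has source $\emptyset$, apex $*$ and target $*$. Its component among parallel morphisms of $\mathrm{Csp}$ is contractible. Its component in $C$ is therefore a $K(\mathbb Z,n-k-1)$ for $k\le n-2$. In particular $\pi_{n-2}C_f=\mathbb Z$, and the image of $\zeta$ is the difference between the labels of $u_{n-1}^{RR}$ and $u_{n-1}$.

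By the formula for the unit, the right adjoint of $(W,a):M\to M'$ has label $\chi(W)-\chi(M)-a$. The double right adjoint then has label $a+\chi(M)-\chi(M')$. For $u_{n-1}$ the difference is $\chi(\emptyset)-\chi(*)=-1$, which is a generator. ∎

Evaluation at $f$ gives a map $\Omega G_n\subset\operatorname{Nat}_0(\mathrm{id},T)\to(TJ)_f$. In dimension two, the following replaces Lemma 6.5.

**Lemma 6.6.** *For $n=2$, the image of $\pi_0\Omega G_2\to\pi_0(TJ)_f$ is contained in the image of $\pi_0J_f$.*

*Proof.* The space $(TJ)_f$ is the fibre of $(LJ)_f\to\iota_0F(x,x)$ over the identity. Whiskering at $x_1$ shows that this map is surjective on $\pi_1$ at every point of the fibre. So $\pi_0(TJ)_f$ injects into $\pi_0(LJ)_f$.

By Lemma 6.3(a) and [22, §4.2], the group $\pi_1G_2$ is generated by the Serre automorphism $S$. The images of its elements in $(LJ)_f$ are the conjugates $S^mfS^{-m}$.

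Now $\mathrm{ev}^R$ and $\mathrm{coev}^R$ differ from $\mathrm{coev}$ and $\mathrm{ev}$ by $S^{\pm1}$. Taking right adjoints in the formula for the transpose of a $1$-morphism $g$ therefore shows that $g^L$ and $g^R$ are conjugate by $S$. So each $S^mfS^{-m}$ is an even iterated adjoint of $f$, and comes from $J$. ∎

### 6.3 The obstruction vanishes

*Proof of Lemma 6.2.* By Yoneda, a natural map of graphs $\operatorname{gr}D\to\operatorname{gr}\widehat D$ extending $y$ on objects is the same as a point of $\widehat J_f$. The analogous statement holds for $\operatorname{gr}D\to\operatorname{gr}D$ and $J_f$. The second part of Lemma 2.1 therefore shows that
$$\operatorname{End}(\mathrm{id}_{\mathcal A_n})\to\operatorname{Nat}_0\big(\mathrm{id},\widehat{(-)}\big)\times_{\widehat J_f}J_f\tag{4}$$
is $(n-4)$-truncated.

A natural automorphism of $\mathrm{id}_{\mathcal A_{n-1}}$ is canonically the identity on objects. Its image under $\Omega h$ is thus canonically the identity on $1$-morphisms. So the evaluation of $\sigma$ at $f$ is constant.

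For $n\geq3$, the evaluation of $e$ at $f$ is then a class in $\pi_{n-2}(TJ)_f$, which lifts to $J_f$ by Lemma 6.5. For $n=2$ it is a point, which lifts by Lemma 6.6. Together with $b\circ e$, this lift gives a map from $D^{n-2}$ to the target of (4), extending the image of $\sigma$.

Since $S^{n-3}$ is $(n-4)$-connected, this map lifts along (4) to
$$\alpha:D^{n-2}\to\operatorname{End}(\mathrm{id}_{\mathcal A_n}),$$
extending $\sigma$. By construction $br\alpha\simeq be$ relative to the boundary. Lemma 5.2 shows that $b$ is injective on $\pi_{n-2}$ at every base point. Hence $r\alpha\simeq e$ relative to the boundary.

It remains to see that $\alpha$ takes invertible values. For $n\ge3$ this holds because the disk is connected and its boundary is nonempty. For $n=2$, apply the same construction to $e^{-1}$ and use that $r$ is multiplicative and injective on $\pi_0$. ∎

Theorem 6.1, and with it the Main Theorem, is now proved. For Corollary 1.2, compose $s_n$ with $O(n)\to PL(n)\to G_n$. Its first item follows from the bijectivity of $\pi_0\rho_n$ and from $s_ni\simeq hs_{n-1}$. The second follows from Definition 3.3 and $\rho_ns_n\simeq\mathrm{id}$. The third follows from the splitting and Theorem 1.1(a).
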